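\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\co}{\colon}
\newcommand{\pd}{\partial}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\newcommand{\Dini}{\mathrm{Dini}}
\newcommand{\mix}{\mathrm{mix}}

\title[The threshold of realizability]
{Boundary distances and lens maps of Finsler metrics:
the threshold of realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C60, 53D25}
\keywords{Finsler metric, boundary distance, lens map,
twist condition, Ornstein's non-inequality}

\begin{document}

\begin{abstract}
We show that a smooth perturbation of the boundary distance function
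of a simple Finsler metric on the $n$-disc, supported away from the
diagonal, is realized by a simple Finsler metric as soon as it is
small in $C^r$ for some $r>2$. Burago and Ivanov proved this for
$r=\infty$. For $n\ge3$ the exponent $2$ is sharp: the statement fails
for every $r<2$, even among functions satisfying the strict triangle
inequality and the twist condition. Thus these necessary conditions
do not characterize Finsler boundary distances in any dimension
$n\ge3$. We obtain similar results for lens maps.
\end{abstract}

\maketitle

\section{Introduction}

The paper contains one positive and one negative result about boundary
distances, and their translation to lens maps. We first describe
them informally.

Suppose that somebody prescribes the distances between all pairs of
boundary points of a disc $D=D^n$. Is there a Finsler metric inside
which produces them? Burago and Ivanov \cite[Theorem~1]{BI}
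proved that there is one if the data agree near the diagonal with
those of a simple metric and are $C^\infty$-close to them elsewhere.
This became a tool for perturbing geodesic flows, see \cite{Ch,BC}.
It has a Hamiltonian counterpart \cite{BCI}, again for
$C^\infty$-small perturbations.

One would like to drop the smallness assumption. The boundary distance
function of a simple metric obeys two evident restrictions. One is
the strict triangle inequality. The other is the twist condition, which
says that a geodesic can be recovered both from its endpoints and
from its initial velocity. For reversible metrics in dimension~2 nothing
else is needed. This goes back to Arcostanzo \cite{Ar}, see
Remark~\ref{r:n=2}, and is akin to Moser's interpolation
theorem for monotone twist maps \cite{Mo}.

We show that in all higher dimensions there is a further obstruction,
and we determine the number of derivatives in which a perturbation has
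to be small. Theorem~\ref{t:yes} says that two derivatives are enough,
provided that the second ones satisfy a Dini condition. The enveloping
functions of \cite{Iv,BI} require control of third derivatives,
so we argue differently. We split the perturbation into dyadic
frequencies and insert the pieces into the geodesic flow one after
another. The insertion itself is the well-known suspension of a
Hamiltonian isotopy, see e.g.\ \cite{BD}.

Theorem~\ref{t:no} says that fewer than two derivatives are not enough,
even if both restrictions are respected. The idea is the following.
The geodesics through an interior point form a Lagrangian submanifold
of the space of geodesics. As the point travels from $p\in\pd D$ to
$q\in\pd D$, this submanifold has to turn continuously from the family
of geodesics issuing from $p$ to the family of those arriving at~$q$.
We construct a rapidly oscillating perturbation which forbids the
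intermediate positions. It is built from a one-sided form of Ornstein's
$L^1$ non-inequality \cite{Or,CFM}. The closest negative result known
to us is Koehler's example \cite[Section~5]{Ko} of two boundary
distance functions whose sum does not come from a simple metric.
There the obstruction lies in the twist condition itself.

\medskip

We now turn to exact statements.

\subsection*{Boundary distance}
Finsler metrics are $C^\infty$ and quadratically convex outside the
zero section. They need not be reversible. For a metric $\phi$ we denote
by $\phi^*$ the dual norm, by $UT^*D$ its unit sphere bundle, and by
$bd_\phi$ the distance function restricted to pairs of boundary points.
Following \cite{BI}, we call a metric on $D$ \textit{simple} if $\pd D$
is strictly convex and any two points are joined by exactly one
geodesic, which varies smoothly with them.

Throughout, $D$ is the unit ball in $\R^n$, $n\ge2$, $S=\pd D$,
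$\Delta$ is the diagonal of $S\times S$, and
$G=S\times S\setminus\Delta$. We extend every $u\in C^\infty(S\times S)$
to $\R^{2n}$ as $\kappa(|p|)\kappa(|q|)\,u(p/|p|,q/|q|)$, where
$\kappa\in C_c^\infty(0,\infty)$ is fixed and $\kappa(1)=1$.
Let $\omega_u$ be the modulus of continuity of the second derivatives
of this extension. Put
$$
 \|u\|_{\Dini}=\|u\|_{C^2}+\int_0^1\frac{\omega_u(t)}t\,dt .
$$
This norm is dominated by the H\"older norm $\|u\|_{C^r}$ for
every $r>2$.

\begin{theorem}\label{t:yes}
For every simple metric $\phi$ on $D$ and every neighborhood $U_0$
of $\Delta$ there are $\delta,C>0$ with the following property.
If $u\in C^\infty(S\times S)$ vanishes on $U_0$ and
$\|u\|_{\Dini}<\delta$, then $bd_\phi+u=bd_{\tilde\phi}$ for a simple
metric $\tilde\phi$ which equals $\phi$ near $\pd D$ and satisfies
$$
 \|\tilde\phi^*-\phi^*\|_{C^2(UT^*D)}\le C\|u\|_{\Dini}.
$$
Moreover $\tilde\phi\to\phi$ in $C^\infty$ as $u\to0$ in $C^\infty$,
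and $\tilde\phi$ is reversible whenever $\phi$ is reversible and
$u$ is symmetric.
\end{theorem}

\subsection*{Non-realizable functions}
Fix a simple metric $\phi$. Let $B\subset T^*S$ be the bundle of open
unit balls of the norm dual to $\phi|_{TS}$. For a smooth function
$g$ on $G$ define the \textit{entry} and \textit{exit maps}
$E_g^\pm\co G\to T^*S$ by
$$
 E_g^-(p,q)=-\pd_pg(p,q)\in T^*_pS,\qquad
 E_g^+(p,q)=\pd_qg(p,q)\in T^*_qS .
$$

\begin{definition}
A function $g\co S\times S\to\R$ is \textit{admissible} if
\begin{enumerate}
\item $g$ is smooth and positive on $G$, and $g=bd_\phi$ near $\Delta$;
\item $g(p,q)+g(q,q')>g(p,q')$ whenever $q\notin\{p,q'\}$;
\item $E_g^-$ and $E_g^+$ are diffeomorphisms from $G$ onto $B$
(the \textit{twist condition}).
\end{enumerate}
It is \textit{realizable} if it is the boundary distance function of
some compact connected Finsler manifold with boundary $S$.
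\end{definition}

The function $bd_\phi$ is admissible, see \cite[Sections 2 and 4]{BI}.
A realizing manifold is not required to be simple or to be a disc.
Admissibility is governed by the norm
$$
 \|u\|_{\mix}=\|u\|_{C^1}+\|\pd_p\pd_qu\|_{C^0},
$$
see Lemma~\ref{l:open}. Realizability is not:

\begin{theorem}\label{t:no}
Let $n\ge3$ and let $f$ be admissible, for instance $f=bd_\phi$.
Let $(p_0,q_0)\in G$, $r<2$ and $\ep>0$. Then there is a symmetric
function $u\in C^\infty(S\times S)$, supported in the
$\ep$-neighborhood of $\{(p_0,q_0),(q_0,p_0)\}$, such that
$$
 \|u\|_{C^r}+\|u\|_{\mix}<\ep
$$
and $f+u$ is admissible but not realizable.

Furthermore, no admissible function sufficiently close to $f+u$ in
$\|\cdot\|_{\mix}$ is realizable. Thus, with respect to this norm,
realizable functions are nowhere dense among admissible ones.
\end{theorem}

\begin{remark*}
These theorems leave one borderline case open. We do not know whether
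$\|u\|_{\Dini}$ in Theorem~\ref{t:yes} can be replaced by $\|u\|_{C^2}$.
\end{remark*}

\subsection*{Lens map}
Every element of $B$ is the restriction to $TS$ of exactly two unit
co-vectors of $\phi$. Under the Legendre transform, one of them
corresponds to a vector pointing strictly inwards and the other to
a vector pointing strictly outwards. So the \textit{dual lens map},
which takes the entry co-vector of a geodesic to its exit co-vector,
can be regarded as a symplectomorphism $\sigma\co B\to B$.
As in \cite{BI}, a symplectomorphism $\tilde\sigma$ of $B$ is
\textit{nice} if $\gamma\mapsto(\pi(\gamma),\pi(\tilde\sigma(\gamma)))$
is a diffeomorphism from $B$ onto $G$, where $\pi\co B\to S$ is the
projection.

\begin{theorem}\label{t:lens}
Let $n\ge3$, $0<\alpha<1$, and let $\sigma$ be the dual lens map of a
simple metric $\phi$.

1. Fix a compact set in $B$. Every smooth symplectomorphism which equals
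$\sigma$ outside this set and is sufficiently $C^{1+\alpha}$-close to
$\sigma$ is the dual lens map of a simple metric equal to $\phi$
near $\pd D$.

2. There is a sequence of nice symplectomorphisms, equal to $\sigma$
outside a fixed compact set and converging to $\sigma$ in $C^\alpha$,
none of which is the dual lens map of a simple metric.
\end{theorem}

\section{Preliminaries}

We use the following standard facts about a simple metric $\phi$,
see \cite{BI}. Its geodesics are minimizing, have no conjugate points,
and meet $S$ transversally. By the first variation formula, the entry
and exit co-vectors of the geodesic $[pq]$ restrict on $TS$ to
$E^-_f(p,q)$ and $E^+_f(p,q)$, where $f=bd_\phi$. Hence
\begin{equation}\label{e:lens}
 \sigma=E^+_f\circ(E^-_f)^{-1}.
\end{equation}
In other words, the graph of $\sigma$ is the graph of $df$ with the
sign of the first component reversed. Since $G$ is connected and $f$
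vanishes on $\Delta$, the map $\sigma$ determines $f$.

Our sign convention for Hamilton's equations is $\dot x=H_\xi$,
$\dot\xi=-H_x$. We need the usual flow-box coordinates on $T^*D$
(cf.\ \cite[Section~2]{ES}). Take a nonzero co-vector at an interior
point of $D$ and follow the Hamiltonian flow of $\phi^*$ in both
directions up to the boundary. Let $\gamma^-,\gamma^+\in T^*S$ be the
restrictions of the entry and exit co-vectors. Let $t^->0$ and $t^+<0$
be the times elapsed since the entry and since the exit, and let $e$
be the value of $\phi^*$. Each of the triples $(\gamma^\pm,t^\pm,e)$
is a coordinate system. Since $\phi^*$ is homogeneous of degree~1,
its flow preserves the canonical 1-form $\vartheta_D$ of $T^*D$, and the
value of this form on the generating vector field is $e$. Therefore
\begin{equation}\label{e:box}
 \vartheta_D=(\gamma^\pm)^*\vartheta_S+e\,dt^\pm ,
\end{equation}
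where $\vartheta_S$ is the canonical 1-form of $T^*S$.
So both systems are canonical, and $e$ is the momentum
conjugate to $t^\pm$.

\begin{lemma}\label{l:open}
Let $f$ be admissible and $G_0\subset G$ compact. If $u$ is smooth,
supported in $G_0$, and $\|u\|_{\mix}$ is sufficiently small,
then $g=f+u$ is admissible.
\end{lemma}

\begin{proof}
Condition (1) is clear. The maps $E^\pm_g$ take values in $B$ since
$u$ is $C^1$-small. They are local diffeomorphisms since $\pd_p\pd_qg$
is non-degenerate. They agree with $E_f^\pm$ outside $G_0$, so they are
proper and hence are coverings of $B$. A point outside the compact set
$E^\pm_g(G_0)$ has at most one preimage, and (3) follows.

Suppose that (2) fails for functions $g_k=f+u_k$ with
$\|u_k\|_{C^1}\to0$ and triples $(p_k,q_k,q_k')\to(p,q,q')$.
Since $f$ satisfies (2), we have $q=p$ or $q=q'$. The three points cannot
all coincide, because $g_k=f$ outside $G_0$. Let $q=q'\ne p$; the other
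case is similar. Near $(p,q)$ the dual norm of $\pd_qg_k$ is bounded
by a constant less than~1, for all large $k$. On the other hand,
$g_k(q_k,q_k')=bd_\phi(q_k,q_k')$ is asymptotic to the distance from
$q_k$ to $q_k'$ measured in $S$. Hence
$g_k(p_k,q_k')-g_k(p_k,q_k)<g_k(q_k,q_k')$ for large $k$,
a contradiction.
\end{proof}

The next lemma contains everything we need to know about a realization.
Its last assertion is familiar in optimal transport, see \cite{KM}.

\begin{lemma}\label{l:pencil}
Let an admissible function $g$ be realized by $(M,\tilde\phi)$.
Then any distinct $p,q\in S$ are joined by a unique shortest path $[pq]$,
and it meets $S$ only at its ends. For every $z\in M\setminus S$ and
$p\in S$ there is a unique point $q=T_z(p)\in S\setminus\{p\}$ such that
$z\in[pq]$. It depends smoothly on $(z,p)$. The bilinear form
\begin{equation}\label{e:form}
 (\xi,\xi')\mapsto \pd_p\pd_qg\,(\xi,dT_z(\xi')),
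 \qquad \xi,\xi'\in T_pS,
\end{equation}
where the derivative of $g$ is taken at $(p,T_z(p))$,
is symmetric and non-negative.
\end{lemma}

\begin{proof}
The behavior of $g$ near $\Delta$ shows that $\tilde\phi=\phi$ on $TS$.
By the strict triangle inequality, a shortest path from $p$ to $q$ has
no other points on $S$, so it is a geodesic. Vary it by flows of vector
fields tangent to $S$. The first variation formula shows that its
initial and terminal co-vectors restrict to $E^\mp_g(p,q)\in B$.
Hence the path is transverse to $S$, is unique, and depends smoothly
on $(p,q)\in G$. Since $E^-_g$ is onto $B$, every geodesic entering $M$
transversally is one of the paths $[pq]$.

Consider the unit vectors over $M\setminus S$ which are velocities of
these paths. They form an open set, by transversality. This set is also
closed, because the endpoints of the paths meeting a given compact
subset of $M\setminus S$ stay away from $\Delta$. By connectedness it
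contains all unit vectors over $M\setminus S$.

Thus every unit vector $v$ at $z$ lies on a path $[p(v)q(v)]$ whose ends
depend smoothly on $v$ and $z$. This path keeps minimizing beyond $z$.
Hence its part from $p(v)$ to $z$ is the only shortest path between these
points, and they are not conjugate. So $v\mapsto p(v)$ is an injective
local diffeomorphism from the unit sphere at $z$ to $S$, and therefore
a diffeomorphism. We put $T_z(p(v))=q(v)$.

Let $d$ be the distance in $M$ and $q=T_z(p)$. By the triangle
inequality, the smooth function $d(\cdot,z)-g(\cdot,q)$ on
$S\setminus\{q\}$ attains its minimum at $p$.
Hence $\pd_pd(p,z)=(\pd_pg)(p,T_z(p))$ for all $p$. Differentiating this
identity, we see that \eqref{e:form} is the Hessian of that function
at its minimum.
\end{proof}

\section{Proof of Theorem \ref{t:yes}}

Let $f=bd_\phi$. We may assume that $u\ne0$. In this section $C$
denotes various constants depending only on $\phi$ and $U_0$, and $C_k$
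may also depend on~$k$.

We begin by choosing a path from $f$ to $f+u$. Fix a smooth kernel on
$\R^{2n}$ with integral~1 and vanishing moments of orders 1 and~2,
invariant under the flip $(p,q)\mapsto(q,p)$ and supported in a small
ball around~0. Let $M_j$ be the convolution with this kernel rescaled
by the factor $2^{-j}$. Put $u_1=M_1u$ and $u_j=M_ju-M_{j-1}u$ for
$j\ge2$, and restrict these functions to $S\times S$. Then $u=\sum u_j$.
If the ball is small enough, all $u_j$ are supported in a compact
flip-invariant set $G_0\subset G$ depending only on~$U_0$.

Let $a_1=\|u\|_{C^2}$, $a_j=\omega_u(2^{-j})$ for $j\ge2$, and
$a=\sum a_j$. Then $a\le C\|u\|_{\Dini}$, so we may assume that $a$ is
as small as we wish. For $j\ge2$ the operator $M_j-M_{j-1}$ annihilates
polynomials of degree at most~2. Hence Taylor's formula gives
\begin{equation}\label{e:uj}
 \|u_j\|_{C^k}\le C\,2^{(k-2)j}a_j,\qquad 0\le k\le3 .
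\end{equation}
Since convolutions commute with derivatives, we also have
\begin{equation}\label{e:uj2}
 \|u_j\|_{C^k}\le C_k\,2^{-j}\|u\|_{C^{k+1}},\qquad k\ge0 .
\end{equation}

Divide $[0,1)$ into consecutive intervals $I_1,I_2,\dots$ whose lengths
$\ell_j$ are proportional to $j^{-2}+a_j/a$. Then
\begin{equation}\label{e:ell}
 \ell_j^{-1}\le Cj^2\le C\,2^j,\qquad \ell_j^{-1}a_j\le Ca .
\end{equation}
Let $\chi_j\co\R\to[0,1]$ be a smooth function equal to 0 to the left of
$I_j$ and to 1 to the right of $I_j$, with
$|\chi_j^{(k)}|\le C_k\ell_j^{-k}$. Define
$$
 f_\tau=f+\sum_{j}\chi_j(\tau)\,u_j,\qquad \tau\in\R .
$$
By \eqref{e:uj2} and \eqref{e:ell} the series converges with all
derivatives, and
\begin{equation}\label{e:smooth}
 \|f_\tau-f\|_{C^k(\R\times S\times S)}\le C_k\|u\|_{C^{k+1}} .
\end{equation}
We have $f_\tau=f$ for $\tau\le0$ and $f_\tau=f+u$ for $\tau\ge1$.

By \eqref{e:uj}, $\|f_\tau-f\|_{C^2(S\times S)}\le Ca$ for each $\tau$.
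So $f_\tau$ is admissible by Lemma~\ref{l:open}. Write $E^\pm_\tau$ for
its entry and exit maps, and define functions $H^\pm$ on $B\times\R$ by
$$
 H^\pm(E^\pm_\tau(p,q),\tau)=\tfrac12\,\pd_\tau f_\tau(p,q).
$$
The bijections $E_\tau^\pm$ do not depend on $\tau$ outside $G_0$.
Hence $H^\pm$ are smooth and supported in $B_0\times[0,1]$,
where $B_0=E^-_f(G_0)\cup E^+_f(G_0)$.

The path was chosen for the sake of the following estimate.

\begin{lemma}\label{l:C2}
$\|H^\pm\|_{C^2(B\times\R)}\le Ca$.
\end{lemma}

\begin{proof}
It suffices to consider $\tau\in I_j$. All norms below are taken on
$G_0\times I_j$, in the variables $(p,q,\tau)$. On this set
$\pd_\tau f_\tau=\chi_j'(\tau)u_j$. By \eqref{e:uj} and \eqref{e:ell},
$$
 \|\pd_\tau f_\tau\|_{C^k}\le Ca\,2^{(k-2)j},\qquad k=0,1,2 .
$$
Consider the map $(p,q,\tau)\mapsto(E^\pm_\tau(p,q),\tau)$.
Its $C^1$ distance from the fixed diffeomorphism
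$E_f^\pm\times\mathrm{id}$ is at most $Ca$. Its second derivatives are
bounded by $C2^j$, because only $u_1,\dots,u_j$ are present in $f_\tau$.
So the first derivatives of the inverse map are bounded by $C$ and
the second ones by $C2^j$. By the chain rule, the derivatives of $H^\pm$
of order at most~2 are bounded by
$$
 C\|\pd_\tau f_\tau\|_{C^2}+C\,2^j\|\pd_\tau f_\tau\|_{C^1}\le Ca .
 \qedhere
$$
\end{proof}

Let $\psi^-_\tau$ and $\psi^+_\tau$ be the flows on $B$, starting from
the identity at $\tau=0$, of the time-dependent Hamiltonians $H^-$ and
$-H^+$, respectively. Let $\sigma_\tau=E^+_\tau\circ(E_\tau^-)^{-1}$.
Thus $\sigma_0=\sigma$ is the dual lens map of $\phi$.

\begin{lemma}\label{l:HJ}
$\sigma_\tau=\psi^+_\tau\circ\sigma\circ(\psi^-_\tau)^{-1}$.
\end{lemma}

\begin{proof}
For $(\xi,\eta)\in T^*S\times T^*S=T^*(S\times S)$ put
$$
 \mathcal H(\xi,\eta,\tau)=-H^-(-\xi,\tau)-H^+(\eta,\tau),
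$$
with $H^\pm$ extended by zero. The flow of $\mathcal H$ moves $-\xi$ by
$\psi_\tau^-$ and $\eta$ by $\psi^+_\tau$. By the definition of $H^\pm$,
the Hamilton--Jacobi equation
$\pd_\tau f_\tau+\mathcal H(df_\tau,\tau)=0$ holds on $G$. Hence this
flow takes the graph of $df_0$ to the graph of $df_\tau$.
This means that $\sigma_\tau\circ\psi^-_\tau=\psi^+_\tau\circ\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:yes}]
We insert $(\psi_1^-)^{-1}$ shortly after the entry and $\psi_1^+$
shortly before the exit. Choose $\ep_0,L>0$ such that, for
$\gamma\in B_0$ and $|e-1|\le\ep_0$, the co-vector $\gamma/e$ lies in $B$
and the geodesics entering or exiting with it are longer than $5L$.
The two boxes
\begin{align*}
 W^-&=\{\gamma^-\in B_0,\ \ L\le t^-\le 2L,\ \ |e-1|\le\ep_0\},\\
 W^+&=\{\gamma^+\in B_0,\ \ {-2L}\le t^+\le -L,\ \ |e-1|\le\ep_0\}
\end{align*}
are compact, disjoint, and lie over the interior of $D$.
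On the shell $\{|e-1|\le\ep_0\}$ define
$$
 \Phi=e-\frac1L\,H^-\Big(\gamma^-,\,2-\frac{t^-}L\Big)
       -\frac1L\,H^+\Big(\gamma^+,\,2+\frac{t^+}L\Big).
$$
The last two terms are supported in $W^-$ and $W^+$, respectively.

By Lemma~\ref{l:C2}, $\|\Phi-\phi^*\|_{C^2}\le Ca$. So for small $a$ the
level $\{\Phi=1\}$ meets every fiber of $T^*D$ in a smooth quadratically
convex hypersurface surrounding the origin. This level is the unit
co-sphere bundle of a Finsler metric $\tilde\phi$. The metric equals
$\phi$ near $\pd D$, and $\|\tilde\phi^*-\phi^*\|_{C^2(UT^*D)}\le Ca$ by
the implicit function theorem. If $u\to0$ in $C^\infty$, then
$H^\pm\to0$ in $C^\infty$ by \eqref{e:smooth}, and hence
$\tilde\phi\to\phi$.

Up to parametrization, the geodesics of $\tilde\phi$ are the projections
of the trajectories of the Hamiltonian $\Phi$ on $\{\Phi=1\}$.
Outside the boxes these are trajectories of $\phi^*$. By \eqref{e:box},
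inside $W^-$ the coordinate $t^-$ grows at unit rate, and $\gamma^-$
follows the flow of $H^-$ backwards from $\tau=1$ to $\tau=0$.
So the passage through $W^-$ replaces $\gamma^-$ by
$(\psi_1^-)^{-1}(\gamma^-)$. Likewise, the subsequent passage through
$W^+$ replaces $\gamma^+$ by $\psi_1^+(\gamma^+)$. If a trajectory misses
a box, then the corresponding map fixes its coordinate. Thus all
geodesics of $\tilde\phi$ cross the disc, and by Lemma~\ref{l:HJ} the
dual lens map of $\tilde\phi$ is $\sigma_1$.

Let us check that $\tilde\phi$ is simple. Since the dual norms are
$C^2$-close, the linearized geodesic flows of the two metrics are
uniformly close on bounded time intervals. Hence $\tilde\phi$ has no
conjugate points if $a$ is small. For short segments this follows from
the uniform convexity of the norms, and for the remaining ones from
compactness. The boundary is strictly convex and no geodesic is trapped.
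By the usual covering argument the exponential maps are bijections
onto $D$, so $\tilde\phi$ is simple.

Now \eqref{e:lens}, applied to $\tilde\phi$, shows that
$bd_{\tilde\phi}$ and $f_1=f+u$ have the same differential on $G$.
Both vanish on $\Delta$, so they coincide.

Finally, let $\phi$ be reversible and $u$ symmetric. Then every $f_\tau$
is symmetric. Hence $E_\tau^-(q,p)=-E^+_\tau(p,q)$ and
$H^-(-\gamma,\tau)=H^+(\gamma,\tau)$. Changing the sign of a co-vector
replaces its coordinates $(\gamma^\pm,t^\pm,e)$ by
$(-\gamma^\mp,-t^\mp,e)$. This interchanges the last two terms of $\Phi$.
So $\Phi$ is even and $\tilde\phi$ is reversible.
\end{proof}

\section{Proof of Theorem \ref{t:no}}

Our building block is given by the following lemma. It is a periodic
form of the fact, due to Conti, Faraco and Maggi \cite{CFM}, that
separate convexity gives no $L^1$ bound on the mixed derivative.
We include a short proof by Riesz products, a method introduced for
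such questions by Kazaniecki and Wojciechowski \cite{KW}.
Subscripts of $h$ and $K$ denote partial derivatives, and
$\langle\cdot\rangle$ is the mean value of a periodic function.

\begin{lemma}\label{l:riesz}
For every $\nu\ge1$ there are real trigonometric polynomials $h$ and $K$
in two variables such that
$$
 h_{11}\ge-1,\qquad h_{22}\ge-1,\qquad |K_{12}|\le1/\nu,\qquad
 \langle h_{12}K_{12}\rangle\ge\nu .
$$
\end{lemma}

\begin{proof}
Take a large $N$ and positive integers $N_1,\dots,N_N$ with
$N_{j+1}\ge4N_j$. Define
$$
 c_j(v,w)=\cos\big(N_j(v+(-1)^jw)\big),\qquad
 R_j=\prod_{l\le j}(1+c_l),\qquad R_0=1,
$$
and
$$
 h=-\frac12\sum_{j=1}^N N_j^{-2}R_{j-1}c_j .
$$
In a second derivative of the $j$th summand, the terms where $R_{j-1}$
is differentiated are $O(1/N_j)$, with a constant depending only on
$N_1,\dots,N_{j-1}$. So if the $N_j$ grow fast enough, then up to errors
not exceeding $\frac12$ both $h_{11}$ and $h_{22}$ equal
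$\frac12\sum R_{j-1}c_j=\frac12(R_N-1)$, and $h_{12}$ equals
$\frac12\sum(-1)^jR_{j-1}c_j$. Since $R_N\ge0$, we get
$h_{11},h_{22}\ge-1$.

Let $\theta=N^{-1/2}$ and $Z=\prod_{j=1}^N(1+i(-1)^j\theta c_j)$.
Then $|Z|\le(1+\theta^2)^{N/2}<2$. If integers $k_j\in[-2,2]$ are not all
zero, then both coordinates of the vector $\sum k_jN_j\,(1,(-1)^j)$ are
nonzero. This has two consequences. First, $\operatorname{Im}Z$ has no
frequencies on the coordinate axes, so there is a trigonometric
polynomial $K$ with $K_{12}=\operatorname{Im}Z/(2\nu)$. Second, the mean
of a product of polynomials of degree at most~2 in distinct $c_j$ is the
product of their means. Hence
$$
 \big\langle(-1)^jR_{j-1}c_j\,Z\big\rangle
 =\frac{i\theta}2\prod_{l<j}\Big(1+\frac{i(-1)^l\theta}2\Big).
$$
Consecutive factors in the last product are conjugate, so its real part
is at least~1. Summing over $j$ we obtain
$\langle h_{12}\operatorname{Im}Z\rangle\ge\frac14\sqrt N-1$.
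This exceeds $2\nu^2$ for large $N$.
\end{proof}

Let $m=n-1\ge2$. Choose disjoint charts on $S$, centered at $p_0$ and
$q_0$, in which $\pd_p\pd_qf(p_0,q_0)$ is the identity matrix $I$.
Given a small $\rho>0$, we label the pair of points with coordinates
$\rho x$ and $\rho y$ by $(x,y)\in\R^m\times\R^m$. We work in the ball
$\Omega=\{|(x,y)|<4\}$. For an admissible function $g$, let
$$
 b(x,y)=(\pd_p\pd_qg)(\rho x,\rho y)
$$
be its matrix of mixed derivatives in the original charts.

First we extract a surface from a realization of $g$. It consists of
geodesics through one point, and is in an intermediate position between
$\{x=0\}$ and $\{y=0\}$. We parametrize it by $x+y$, which is Minty's
device, cf.\ \cite{MPW}. Let $Q=[-1,1]^2$, regarded as a subset of
$\R^2\times\{0\}\subset\R^m$.

\begin{lemma}\label{l:surface}
Let $g$ be admissible and realizable, and let $|b-I|\le\frac12$ on
$\Omega$ in the operator norm. Then there is a smooth
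$\sqrt2$-Lipschitz map $s\mapsto(x(s),y(s))$ from $Q$ to $\Omega$
such that
\begin{enumerate}
\item $x(s)+y(s)=s$ and $x(0)=y(0)=0$;
\item the $2\times2$ matrix $(Dx)^{\top}b\,Dy$ is symmetric and
non-negative at every point;
\item $y_1(1,0)=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be an interior point of $[p_0q_0]$. Write the map $T_z$ of
Lemma~\ref{l:pencil} in the coordinates $x,y$, so that $T_z(0)=0$.
If $(\xi,\eta)$ is tangent to its graph at a point of $\Omega$, then
$\xi\cdot b\eta\ge0$. Hence $\xi\cdot\eta\ge-\frac12|\xi||\eta|$ and
\begin{equation}\label{e:minty}
 |\xi|^2+|\eta|^2\le2|\xi+\eta|^2 .
\end{equation}
In particular $I+DT_z$ is invertible there. For $s\in Q$ solve the
equation $\dot x=(I+DT_z(x))^{-1}s$ with zero initial value. By
\eqref{e:minty} the point $(x,T_z(x))$ moves with speed at most
$\sqrt2|s|\le2$. So it stays in a compact part of $\Omega$, and the
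solution exists up to time~1. Let $(x(s),y(s))$ be the position of this
point at time~1. It is smooth in $(s,z)$ and satisfies~(1).
The Lipschitz bound follows from \eqref{e:minty}, and (2) from
Lemma~\ref{l:pencil}.

It remains to choose $z$. The pair $(p,q)$ labelled by $(x(s),y(s))$
satisfies $d(p,z)+d(z,q)=g(p,q)$. Any limit of such pairs as $z\to p_0$
satisfies $g(p,p_0)+g(p_0,q)=g(p,q)$ and $q\ne p_0$. By the strict
triangle inequality, $p=p_0$. Thus $x(s)\to0$ and $y_1(1,0)\to1$ as
$z\to p_0$. Similarly $y_1(1,0)\to0$ as $z\to q_0$.
So (3) holds for some $z$.
\end{proof}

Now we define the perturbation. Let $\nu\ge6$ be an integer and take
$h,K$ from Lemma~\ref{l:riesz}. Write $s=x+y$. Choose smooth functions
$\chi^\pm\co\Omega\to[0,1]$ such that $\chi^\pm$ has compact support in
$\{\pm s_1s_2>0\}$ and equals 1 where $\pm s_1s_2\ge1/\nu$ and
$|(x,y)|\le3$. For a large $\lambda\ge\nu$ put
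$$
 A(x,y)=\lambda^{-2}\big(\chi^+(x,y)\,K(\lambda x_1,\lambda y_2)
       +\chi^-(x,y)\,K(\lambda x_2,\lambda y_1)\big).
$$
Below, $C_\nu$ denotes constants determined by $h$, $K$ and $\chi^\pm$.
They do not depend on $\lambda$, $\rho$ or $g$. We have
$|\pd_x\pd_yA|\le1/\nu+C_\nu/\lambda$, and we take $\lambda$ so large
that this is at most $2/\nu$. We are interested in functions $g$
satisfying
\begin{equation}\label{e:model}
 |b-I-\pd_x\pd_yA|\le1/\lambda\quad\text{on }\Omega .
\end{equation}
For them $|b-I|\le3/\nu\le\frac12$.

For functions $v,w$ on $Q$ let $[v,w]=\pd_1v\,\pd_2w-\pd_2v\,\pd_1w$.
If $\zeta$ is a smooth function with compact support in the interior
of $Q$, then
\begin{equation}\label{e:parts}
 \int\zeta\,[v,w]=-\int v\,[\zeta,w] .
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{l:key}
Suppose that $g$ is admissible, realizable and satisfies \eqref{e:model}.
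Let $(x(s),y(s))$ be the map from Lemma~\ref{l:surface}, and let
$\zeta\ge0$ be smooth and compactly supported in the interior of $Q$.
If $s_1s_2>1/\nu$ on the support of $\zeta$, then
$$
 \int\zeta\,[x_1,y_2]\le\frac{8+C_\nu/\lambda}{\nu}\,\|\zeta\|_{C^1}.
$$
If $s_1s_2<-1/\nu$ on the support of $\zeta$, the same bound holds for
$\int\zeta\,[y_1,x_2]$.
\end{lemma}

\begin{proof}
The second assertion turns into the first one when the indices 1 and 2
are interchanged in $x$, $y$ and $s$. So we prove the first one.
We work on the support of $\zeta$, and all periodic functions are
evaluated at $(\lambda x_1(s),\lambda y_2(s))$.

Let $X$ and $Y$ be the Jacobian matrices of $(x_1,x_2)$ and $(y_1,y_2)$,
so that $X+Y=I$. Let $V$ be the Jacobian matrix of
$(x_3,\dots,x_m)=-(y_3,\dots,y_m)$. The surface lies in the ball of
radius~2, so $\chi^+=1$ and $\chi^-=0$ near the points under
consideration. By \eqref{e:model},
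$$
 \big|(Dx)^\top b\,Dy-X^\top b_0Y+V^\top V\big|\le\frac2\lambda,
 \qquad\text{where }
 b_0=\begin{pmatrix}1&K_{12}\\0&1\end{pmatrix}.
$$
The symmetry and the non-negativity in Lemma~\ref{l:surface}(2)
now give, respectively,
\begin{gather}
 \big|[x_1,y_1]+[x_2,y_2]+K_{12}\,[x_1,y_2]\big|\le4/\lambda,
 \label{e:lagr}\\
 X\xi\cdot b_0Y\xi\ge-2|\xi|^2/\lambda,\qquad \xi\in\R^2.
 \label{e:pos}
\end{gather}

Suppose that $(X+\mu Y)\xi=0$ for some $\mu\in(0,1]$ and $\xi\ne0$.
Then $\xi=(1-\mu)Y\xi$, so $|Y\xi|\ge|\xi|$ and
$$
 X\xi\cdot b_0Y\xi=-\mu\,Y\xi\cdot b_0Y\xi\le-\tfrac12\mu|\xi|^2 .
$$
By \eqref{e:pos}, $\mu\le4/\lambda$. Thus $\det(X+\mu Y)$ does not vanish
for $4/\lambda<\mu\le1$. It equals 1 at $\mu=1$, so it is positive on
this interval. The same is true with $X$ and $Y$ interchanged.
As $|X|,|Y|\le\sqrt2$, we conclude that
\begin{equation}\label{e:dets}
 [x_1,x_2]=\det X\ge-C/\lambda,\qquad [y_1,y_2]=\det Y\ge-C/\lambda
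\end{equation}
with an absolute constant $C$. The Lipschitz bound also gives
$\det X+\det Y\le2$.

By the chain rule,
\begin{multline*}
 \lambda^{-1}\big([y_1,h_2]+[h_1,x_2]\big)\\
 =h_{22}\,[y_1,y_2]+h_{11}\,[x_1,x_2]
   -h_{12}\big([x_1,y_1]+[x_2,y_2]\big).
\end{multline*}
By \eqref{e:lagr}, \eqref{e:dets} and the inequalities
$h_{11},h_{22}\ge-1$, the right-hand side is at least
$-2+h_{12}K_{12}\,[x_1,y_2]-C_\nu/\lambda$. Multiply by $\zeta$,
integrate, and apply \eqref{e:parts} to the left-hand side.
Since $Q$ has area~4, we get
\begin{equation}\label{e:osc}
 \int\zeta\,h_{12}K_{12}\,[x_1,y_2]
 \le(8+C_\nu/\lambda)\|\zeta\|_{C^1}.
\end{equation}

Finally, write
$h_{12}K_{12}-\langle h_{12}K_{12}\rangle=\pd_1F+\pd_2F'$, where $F$ and
$F'$ are trigonometric polynomials. On the surface we have
$$
 \big(h_{12}K_{12}-\langle h_{12}K_{12}\rangle\big)[x_1,y_2]
 =\lambda^{-1}\big([F,y_2]+[x_1,F']\big).
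$$
By \eqref{e:parts} we may therefore replace $h_{12}K_{12}$ in
\eqref{e:osc} by its mean, at the cost of increasing $C_\nu$.
This mean is at least $\nu$, and the assertion follows.
\end{proof}

For each $\nu$ we now fix $\lambda=\lambda_\nu$ so large that, in addition
to the previous requirements, $C_\nu/\lambda\le1$ in Lemma~\ref{l:key}.
This fixes a function $A=A_\nu$.

\begin{lemma}\label{l:obstruction}
If $\nu$ is sufficiently large, then an admissible function which
satisfies \eqref{e:model} for some $\rho$ is not realizable.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{l:surface} provides surfaces for a sequence
$\nu\to\infty$. Pass to a subsequence along which they converge
uniformly to a Lipschitz map $(x(s),y(s))$. The derivatives converge
weakly, and by \eqref{e:parts} so do the brackets $[x_1,y_2]$ and
$[y_1,x_2]$.

We keep the notation $X,Y,V$ for Jacobian matrices. Since
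$|b-I|\le3/\nu$, Lemma~\ref{l:surface}(2) shows that, on all of $Q$,
the matrix
$$
 X^\top Y-V^\top V=Y-Y^\top Y-V^\top V
$$
of the $\nu$th surface is within $O(1/\nu)$ of a symmetric non-negative
one. Hence $Y-Y^\top=O(1/\nu)$ and $|Y\xi|^2\le\xi\cdot Y\xi+O(1/\nu)$ for
unit vectors $\xi$. These conditions are convex in $Y$, so they pass to
the weak limit. Thus the matrix $Y=(Y_{ij})=(\pd_jy_i)$ of the limit map
is symmetric, with eigenvalues in $[0,1]$, almost everywhere.
Consequently all terms on the right-hand sides of
$$
 [x_1,y_2]=(1-Y_{11})Y_{22}+Y_{12}^2,\qquad
 [y_1,x_2]=Y_{11}(1-Y_{22})+Y_{12}^2
$$
are non-negative. By Lemma~\ref{l:key}, the first bracket vanishes
a.e.\ where $s_1s_2>0$, and the second one a.e.\ where $s_1s_2<0$.

In particular $Y_{12}=Y_{21}=0$ a.e.\ in $Q$. So $y_1$ depends only on
$s_1$, and $y_2$ only on $s_2$. Let $\alpha_+$ and $\alpha_-$ be the mean
values of $Y_{11}$ over $[0,1]$ and $[-1,0]$, and define $\beta_\pm$ in
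the same way for $Y_{22}$. Integrating over the four quadrants of $Q$,
we obtain
$$
 \alpha_+(1-\beta_-)=\beta_-(1-\alpha_-)
 =\alpha_-(1-\beta_+)=\beta_+(1-\alpha_+)=0 .
$$
By Lemma~\ref{l:surface}(3), $\alpha_+=\frac12$. The four equations then
yield in turn $\beta_-=1$, $\alpha_-=1$, $\beta_+=1$ and $\alpha_+=1$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:no}]
Fix a large $\nu$. Let $u=\rho^2A(x,y)$ near $(p_0,q_0)$. Define $u$ near
$(q_0,p_0)$ by symmetry, and by zero elsewhere. In the original charts
$|\pd_p\pd_qu|\le2/\nu$. As $\rho\to0$, the support of $u$ shrinks to two
points and
\begin{equation}\label{e:scale}
 \|u\|_{C^k}=O(\rho^{2-k}),\qquad k=0,1,2 .
\end{equation}
By interpolation, $\|u\|_{C^r}\to0$. So if $\nu$ is large and then $\rho$
is small, $u$ satisfies the required bounds, and $f+u$ is admissible
by Lemma~\ref{l:open}.

For $g=f+u$ we have $b=I+\pd_x\pd_yA+O(\rho)$ on $\Omega$. Hence, for all
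small $\rho$, the inequality \eqref{e:model} holds for $f+u$ and for all
admissible functions sufficiently close to it in $\|\cdot\|_{\mix}$.
By Lemma~\ref{l:obstruction} none of them is realizable.
\end{proof}

\begin{remark}\label{r:n=2}
Theorem~\ref{t:no} is false for $n=2$. In this dimension, if $\phi$ is
reversible, every symmetric admissible $g$ is realized by a simple
metric. We recall the construction of \cite{Ar} in our notation.
Parametrize $S$ by the angle and let $f=bd_\phi$. The ratio
$w=g_{pq}/f_{pq}$ is positive, symmetric, and equals 1 near $\Delta$.
So it can be viewed as a smooth even function on $UT^*D$, constant
along geodesics. Put
$$
 \tilde\phi(v)=\frac14\oint_{UT^*_xD}w(\xi)\,|d\xi(v)|,\qquad v\in T_xD .
$$
This is the support function of the centrally symmetric convex curve
whose velocity is $w$ times that of $UT^*_xD$. So $\tilde\phi$ is a
reversible Finsler metric. The symplectic measure on the space of
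$\phi$-geodesics is $f_{pq}\,dp\,dq$. By the Crofton formula, the
$\tilde\phi$-length of a curve $c$ therefore equals
$\frac14\int_G\#(c\cap[pq])\,g_{pq}\,dp\,dq$. Two distinct geodesic
segments of $\phi$ cross at most once. Hence they are shortest paths for
$\tilde\phi$, and $\tilde\phi$ is simple. The pairs separating $p$ from
$q$ form two rectangles in $G$, and the integral of the mixed derivative
of $g$ over each of them is $2g(p,q)$. Thus $bd_{\tilde\phi}=g$.
\end{remark}

\section{Proof of Theorem \ref{t:lens}}

We pass between distances and lens maps as in \cite[Section~4]{BI}.
Let $f=bd_\phi$.

\begin{proof}[Proof of Theorem \ref{t:lens}]
Let $\tilde\sigma$ be as in the first assertion. The map
$\gamma\mapsto(\pi(\gamma),\pi(\tilde\sigma(\gamma)))$ is a
$C^{1+\alpha}$-small perturbation of $(E_f^-)^{-1}$, supported in a
fixed compact set. So it is a diffeomorphism onto $G$, and its inverse
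$E$ is $C^{1+\alpha/2}$-close to $E^-_f$. The pair
$(-E,\tilde\sigma\circ E)$ is a 1-form on $G$. It is closed because
$\tilde\sigma$ is symplectic. Its difference from $df$ vanishes in a
fixed connected neighborhood $U_0$ of $\Delta$ and is small in
$C^{1+\alpha/2}$. Since $S\times S$ is simply connected, this difference
equals $du$, where $u$ vanishes on $U_0$ and is small in
$C^{2+\alpha/2}$. Theorem~\ref{t:yes} provides a simple metric realizing
$f+u$. By \eqref{e:lens} its dual lens map is $\tilde\sigma$.

For the second assertion take $g=f+u$ from the proof of
Theorem~\ref{t:no}, with $\nu$ fixed and $\rho\to0$. Let
$\tilde\sigma=E^+_g\circ(E^-_g)^{-1}$. This map is symplectic since its
graph comes from the closed form $dg$, and it is nice since $g$ is
admissible. It equals $\sigma$ outside a fixed compact set. On that set
the maps $\tilde\sigma$ are uniformly Lipschitz and converge uniformly to
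$\sigma$, by \eqref{e:scale} and the bound $|b-I|\le\frac12$.
Hence they converge in $C^\alpha$. If $\tilde\sigma$ were the dual lens
map of a simple metric, then by \eqref{e:lens} the boundary distance
function of this metric would be $g$. But $g$ is not realizable.
\end{proof}

\end{document}
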